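\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof for Pairwise Fair Clustering via Greedy Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering of points from $\ell$ groups is pairwise fair if, within each cluster, any two group sizes differ by a factor of at most $t$. Vakilian recently proved that for every real $t\ge1$ this constraint can be met exactly in randomized polynomial time, with approximation ratio $O(\log k)$ for $k$-median and $2^{O(z)}k^{z-1}\log k$ for $(k,z)$-clustering.

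We give a simpler proof of both bounds. As in the original, a dynamic program on a tree embedding chooses lower and upper bounds on the loads of the centers. The main work there is to turn these bounds into a cheap fair assignment. We show that the naive method does this: move one point at a time whenever that reduces the violation of the bounds, trying short moves before long ones. The analysis only counts moves. It covers all real $t$ at once, assumes nothing about the decay of the tree weights, and loses a factor $2$ in place of $4$.
\end{abstract}

\section{Introduction}

When the members of a cluster share a school, a clinic or an offer, it matters who is placed with whom, and minimizing distances does nothing to keep the clusters mixed. Chierichetti et al.~\cite{CKLV} proposed to bound the ratio between two groups inside each cluster. For more groups, one imposes their bound on every pair~\cite{BFS,BCFJMV}.

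\begin{definition}[Pairwise fair clustering]
Let $P$ be a set of $n$ points in a metric space $(\Omega,d)$, split into groups $P_1,\dots,P_\ell$, and let $t\ge1$ and $z\ge1$ be real. A set $Q\subseteq P$ is \emph{fair} if $|Q\cap P_a|\le t\,|Q\cap P_{a'}|$ for all $a,a'$. An assignment $\phi$ of the points to centers is \emph{fair} if each cluster $\phi^{-1}(f)$ is fair. Pairwise fair $(k,z)$-clustering asks for a fair assignment to at most $k$ centers that minimizes $\cost_z(\phi)=\sum_{p\in P}d(p,\phi(p))^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.
\end{definition}

\paragraph{Exact fairness.} We allow no slack in the constraint and approximate only the optimal cost $\OPT$. For many groups, the known results of this kind include the following.
\begin{itemize}[leftmargin=*]
\item \textbf{Perfect balance.} B\"ohm et al.~\cite{BFLS} obtain constant ratios when $t=1$.
\item \textbf{Parameterized time.} Bandyapadhyay, Fomin and Simonov~\cite{BFS} obtain constant ratios for $k$-median and $k$-means in time $(k\ell)^{O(k)}n^{O(1)}$.
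\item \textbf{Polynomial time.} Bandyapadhyay et al.~\cite{BCFJMV} obtain $O(k^2\ell t)$ for $k$-median with integer $t$. Vakilian~\cite{Vak} removed the dependence on $\ell$ and $t$, and his is the only proof we know of the theorems below.
\end{itemize}

\subsection{Our results}

We reprove the approximation theorems of~\cite{Vak}. They hold in every metric space, for every number of groups and for every real $t\ge1$.

\begin{theorem}[$k$-median; see Corollary~\ref{cor:main}]
In randomized polynomial time one can find an assignment to at most $k$ centers that is always fair and has expected $k$-median cost $O(\log k)\cdot\OPT$.
\end{theorem}

\begin{theorem}[$(k,z)$-clustering; see Theorem~\ref{thm:main}]
For every $z\ge1$ the same holds with expected cost $2^{O(z)}k^{z-1}\log k\cdot\OPT$. For $k$-means the ratio is $O(k\log k)$.
\end{theorem}

Our explicit bound in Theorem~\ref{thm:main} is smaller than the corresponding one in~\cite{Vak}. As there, we use an unconstrained clustering algorithm and the tree embedding of~\cite{FRT} as black boxes. Everything else is proved below.

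\subsection{Technical overview}

\paragraph{What we keep.} The outer steps are those of~\cite{Vak}. We fix the centers of an unconstrained solution and embed them in a random tree, which we view as a chain of partitions. We give each center $f$ an integer base $h_f$ and require its load from each group to lie in $[h_f,\lfloor th_f\rfloor]$. Adding these intervals over the parts of the $i$th partition gives a number $V_i$, the amount by which the initial assignment violates the bounds at that level. A dynamic program chooses the bases to minimize a weighted sum of the $V_i$. The bases, this objective and the dynamic program are all due to~\cite{Vak}.

\paragraph{What we replace.} It remains to meet the bounds cheaply, which is the heart of the proof. In~\cite{Vak}, a top-down pass divides each group total among the children of a node by making offers and then correcting them. The errors obey a recurrence, which can be summed because the edge weights halve. The resulting loads are converted to an assignment by transportation, and their cost is read from a formula for optimal flows on a tree. The argument is given for integer $t$ and then adapted to real $t$.

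We go through the partitions from finest to coarsest and make any single-point move within a part that lowers the violation at the centers. When the $i$th partition offers no such move, the remaining violation is exactly $V_i$. Each later move lowers it by at least one, so \emph{at most $V_i$ points ever leave their part of the $i$th partition}. This is the whole analysis (Lemma~\ref{lem:greedy}). It needs no intermediate load targets, error recurrence, halving of weights or flows, and no separate integer case.

\subsection{Related work}

\paragraph{Fair clustering on trees.} Backurs et al.~\cite{BIOSVW} used tree embeddings for two groups. The scheme of fixing centers, embedding them and running a dynamic program was applied to fair representation by Dai, Makarychev and Vakilian~\cite{DMV}, with running time $n^{O(\ell)}$. Bounds of the form $[h,th]$ appear in~\cite{BCFJMV}. That paper also removes violations by reassigning individual points, but it charges each one a worst-case distance.

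\paragraph{Matching on trees.} It is a familiar fact that matching points in the lowest possible subtree is optimal in an ultrametric; see the inward matchings of Bhore, Filtser and T\'oth~\cite{BFT}. Lemma~\ref{lem:greedy} carries this idea over to loads with two-sided bounds.

\paragraph{Capacitated clustering.} By a reduction in~\cite{BCFJMV}, an $o(\log k)$ ratio for our problem would improve the best known ratio, $O(\log k)$, for soft uniform capacitated $k$-median~\cite{ABMMW}.

\section{Preliminaries}

Centers are drawn from a set $\mathcal F\subseteq\Omega$ of permitted locations. A disjoint union of fair sets is fair, because the defining inequalities add. Hence an instance is feasible if and only if $P$ itself is fair, which we assume. Then each $N_a=|P_a|$ is positive, so $\ell\le n$. We assume that the numbers $d(\cdot,\cdot)^z$ and $\lfloor tb\rfloor$, for integers $b\le n$, can be evaluated. By convexity,
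\begin{equation}\label{eq:pm}
(x_1+\dots+x_r)^z\le r^{z-1}(x_1^z+\dots+x_r^z)\qquad\text{for }x_1,\dots,x_r\ge0 .
\end{equation}

\subsection{Unconstrained clustering}

Let $\alpha_z$ be the ratio of a polynomial-time algorithm for $(k,z)$-clustering over $\mathcal F$ without the fairness constraint. One may take $\alpha_z=2^{O(z)}$. Indeed, Vakilian and Yal\c{c}{\i}ner~\cite{VY} give, for every $z\ge1$, a $16^z$-approximation for facility location with connection costs $d^z$ under a matroid constraint. For finite $\mathcal F$, apply it with zero opening costs and the uniform matroid of rank $k$. For $\mathcal F=\Omega$, restricting the centers to $P$ loses a further factor of at most $2^z$.

\subsection{Hierarchies}

A \emph{hierarchy} on an $m$-element set $F$ is a sequence of partitions $\Pi_1,\dots,\Pi_m$ of $F$ with weights $w_1,\dots,w_{m-1}\ge0$. Here $\Pi_1$ consists of the singletons and $\Pi_{i+1}$ arises from $\Pi_i$ by merging two parts, so $\Pi_m=\{F\}$. Let $\tau(f,g)$ be the total weight of the partitions that separate $f$ from $g$.

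\begin{theorem}[Fakcharoenphol, Rao and Talwar~\cite{FRT}]\label{thm:frt}
There is an absolute constant $C$ such that, given a metric $\rho$ on $m$ points, one can sample in polynomial time a hierarchy with $\rho(f,g)\le\tau(f,g)$ and $\E\,\tau(f,g)\le C\log(m+1)\,\rho(f,g)$ for all $f,g$.
\end{theorem}

This is the usual statement in different notation. The tree of~\cite{FRT} has all leaves at one depth, and edges at the same depth have the same length. The nodes at a given depth partition the leaves. If we weight this partition by twice the length of the edges above those nodes, then $\tau$ is the tree distance. Finally, combine equal partitions by adding their weights, and insert partitions of weight zero so that each step is a single merge.

\section{Reduction to a repair problem}

The two lemmas of this section are the reductions used in~\cite{Vak}; for $z=1$ they go back to~\cite{DMV,BCFJMV}. Let $F$ be the set of $m\le k$ centers found by the unconstrained algorithm, and let $\sigma(p)$ be a center of $F$ nearest to $p$. Dropping a constraint cannot raise the optimum, so $\cost_z(\sigma)\le\alpha_z\OPT$.

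\begin{lemma}\label{lem:gamma}
Some fair assignment $\gamma\colon P\to F$ satisfies $\sum_p d(\sigma(p),\gamma(p))^z\le2^{2z-1}(\alpha_z+1)\OPT$.
\end{lemma}

\begin{proof}
Let $o$ be an optimal fair assignment, and let $\gamma(p)$ be the center of $F$ nearest to $o(p)$, with ties broken in a fixed order. The clusters of $\gamma$ are unions of clusters of $o$, so they are fair. Since $d(o(p),\gamma(p))\le d(o(p),\sigma(p))$,
\[
d(\sigma(p),\gamma(p))\le2\,d(\sigma(p),o(p))\le2\bigl(d(p,\sigma(p))+d(p,o(p))\bigr).
\]
Take $z$th powers, apply~\eqref{eq:pm} and sum over $p$.
\end{proof}

\begin{lemma}\label{lem:embed}
One can sample in polynomial time a hierarchy on $F$ such that, for all $f,g\in F$, we have $d(f,g)^z\le k^{z-1}\tau(f,g)$ and $\E\,\tau(f,g)\le C\log(k+1)\,d(f,g)^z$.
\end{lemma}

\begin{proof}
Let $\rho$ be the shortest-path metric of the complete graph on $F$ with edge lengths $d^z$. Then $\rho\le d^z$. A shortest path has fewer than $k$ edges, so the triangle inequality and~\eqref{eq:pm} give $d^z\le k^{z-1}\rho$. Apply Theorem~\ref{thm:frt} to $\rho$.
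\end{proof}

Now fix a hierarchy on $F$. For an assignment $\psi\colon P\to F$, let $s_i(\psi)$ be the number of points $p$ such that $\Pi_i$ separates $\psi(p)$ from $\sigma(p)$. The \emph{repair cost} of $\psi$ is
\[
R(\psi)=\sum_{p\in P}\tau(\sigma(p),\psi(p))=\sum_{i<m}w_i\,s_i(\psi).
\]
The next two sections prove the following.

\begin{proposition}[Repair]\label{prop:repair}
Given $\sigma$ and any hierarchy on $F$, one can find in polynomial time a fair assignment $\phi\colon P\to F$ such that $R(\phi)\le2R(\gamma)$ for every fair $\gamma\colon P\to F$.
\end{proposition}

\section{Choosing the bases}

For $S\subseteq F$, write $\psi_a(S)$ for the number of points of group $a$ that $\psi$ assigns to $S$, and write $x(S)=\sum_{f\in S}x_f$ for a vector $x$ indexed by $F$. A \emph{base vector} is any $h\in\mathbb Z_{\ge0}^F$. It determines the \emph{caps} $c_f=\lfloor th_f\rfloor\ge h_f$. The \emph{violation} of $\psi$ at level $i$ is the nonnegative integer
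\[
V_i(\psi,h)=\sum_{S\in\Pi_i}\ \sum_{a=1}^{\ell}\dist\bigl(\psi_a(S),\,[h(S),c(S)]\bigr),
\]
where $\dist$ is the distance from a number to an interval.

If $V_1(\psi,h)=0$, then each center $f$ receives between $h_f$ and $th_f$ points of every group, so $\psi$ is fair. At the other end, $V_m(\psi,h)$ does not depend on $\psi$. We call $h$ \emph{admissible} if $V_m$ vanishes, that is, if $h(F)\le N_a\le c(F)$ for all $a$.

\begin{lemma}[Lower bound]\label{lem:lower}
For every fair $\gamma\colon P\to F$ there is an admissible $h^\star$ with $V_i(\sigma,h^\star)\le2s_i(\gamma)$ for all $i$.
\end{lemma}

\begin{proof}
Let $h^\star_f=\min_a\gamma_a(\{f\})$. By fairness, each integer $\gamma_a(\{f\})$ lies in $[h^\star_f,\lfloor th^\star_f\rfloor]$. Summing over the centers in a part gives $V_i(\gamma,h^\star)=0$ for all $i$, so $h^\star$ is admissible. Now turn $\gamma$ into $\sigma$ one point at a time. A point that stays in its part of $\Pi_i$ leaves $V_i$ unchanged. Each of the other $s_i(\gamma)$ points changes two terms, by at most one each.
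\end{proof}

\begin{lemma}[Dynamic program]\label{lem:dp}
An admissible $h$ that minimizes $\Phi(h)=\sum_{i<m}w_iV_i(\sigma,h)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The parts of $\Pi_1,\dots,\Pi_m$ are the nodes of a binary tree with root $F$. Collecting terms gives $\Phi(h)=\sum_S G_S(h(S),c(S))$, where $S$ ranges over the nodes and
\[
G_S(b,u)=\Bigl(\sum_{i<m:\ S\in\Pi_i}w_i\Bigr)\sum_{a=1}^{\ell}\dist\bigl(\sigma_a(S),[b,u]\bigr).
\]
Let $A_S(b,u)$ be the least total of the terms of $S$ and its descendants, over all choices of bases on $S$ with $h(S)=b$ and $c(S)=u$. It is $\infty$ if there is no such choice. At a leaf, the finite entries are $A_S(b,\lfloor tb\rfloor)=G_S(b,\lfloor tb\rfloor)$. If $S$ has children $S'$ and $S''$, then
\[
A_S(b,u)=G_S(b,u)+\min_{b',u'}\bigl\{A_{S'}(b',u')+A_{S''}(b-b',u-u')\bigr\}.
\]
At the root, take the smallest entry with $b\le\min_aN_a$ and $u\ge\max_aN_a$, and trace back to obtain $h$. Admissibility forces $b\le n$ at every node, and a finite entry has $tb-|S|<u\le tb$. So the table of $S$ needs at most $(n+1)|S|$ entries.
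\end{proof}

\section{Repairing by greedy moves}

Fix an admissible $h$. A \emph{move} reassigns one point from its current center to another center. It is \emph{improving} if it decreases $V_1(\cdot,h)$.

\begin{quote}
\textbf{Greedy.} Start from $\sigma$. For $i=1,\dots,m$, perform \emph{round $i$}: as long as there is an improving move between two centers in the same part of $\Pi_i$, make any such move. Return the final assignment $\phi$.
\end{quote}

\begin{lemma}[Greedy moves]\label{lem:greedy}
Greedy makes at most $2n$ moves. Its output $\phi$ is fair and satisfies $s_i(\phi)\le V_i(\sigma,h)$ for all $i$.
\end{lemma}

\begin{proof}
Each move lowers the nonnegative integer $V_1$, whose initial value is at most
\[
\sum_{a}\sum_{f}\bigl(\sigma_a(\{f\})+h_f\bigr)=\sum_a\bigl(N_a+h(F)\bigr)\le2n .
\]
This bounds the number of moves. Let $\psi$ be the assignment at the end of round $i$. We claim that
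\begin{equation}\label{eq:key}
V_1(\psi,h)=V_i(\psi,h)=V_i(\sigma,h).
\end{equation}
The second equality holds because no point has yet left its part of $\Pi_i$. For the first, fix a part $S\in\Pi_i$ and a group $a$, and put $x_f=\psi_a(\{f\})$. It suffices to show that
\[
\sum_{f\in S}\dist\bigl(x_f,[h_f,c_f]\bigr)=\dist\bigl(x(S),[h(S),c(S)]\bigr).
\]
\begin{itemize}[leftmargin=*]
\item Suppose $x_f>c_f$ for some $f\in S$. Then $x_g\ge c_g$ for all $g\in S$. Otherwise, moving a point of group $a$ from $f$ to $g$ would lower the term of $f$ without raising that of $g$, and the round would not be over. So both sides equal $x(S)-c(S)$.
\item Suppose $x_f<h_f$ for some $f\in S$. Then $x_g\le h_g$ for all $g\in S$, since otherwise moving a point of group $a$ from $g$ to $f$ would be improving in the same way. So both sides equal $h(S)-x(S)$.
\item In the remaining case both sides are zero.
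\end{itemize}
This proves~\eqref{eq:key}. Taking $i=m$ gives $V_1(\phi,h)=V_m(\sigma,h)=0$, so $\phi$ is fair. For any $i$, \eqref{eq:key} shows that at most $V_i(\sigma,h)$ moves are made after round $i$. Only these moves can take a point out of its part of $\Pi_i$, so $s_i(\phi)\le V_i(\sigma,h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Compute $h$ by Lemma~\ref{lem:dp} and run Greedy. Improving moves can be found by trying all of the at most $nm$ moves, so the running time is polynomial. Given a fair $\gamma$, take $h^\star$ from Lemma~\ref{lem:lower}. Then Lemmas~\ref{lem:greedy}, \ref{lem:dp} and~\ref{lem:lower}, in this order, give
\[
R(\phi)\le\Phi(h)\le\Phi(h^\star)\le2R(\gamma).\qedhere
\]
\end{proof}

\section{The algorithm and the main theorem}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item Compute $F$ and $\sigma$ with the unconstrained algorithm.
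\item Sample a hierarchy on $F$ by Lemma~\ref{lem:embed}.
\item Choose the bases $h$ by Lemma~\ref{lem:dp}.
\item Run Greedy and return its assignment $\phi$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Pairwise fair $(k,z)$-clustering]\label{thm:main}
Let $z\ge1$ and $t\ge1$ be real. On every feasible instance the algorithm takes polynomial time and returns a fair assignment $\phi$ to at most $k$ centers, with
\[
\E\,\cost_z(\phi)\le\Bigl[2^{z-1}\alpha_z+2^{3z-1}C(\alpha_z+1)\,k^{z-1}\log(k+1)\Bigr]\cdot\OPT .
\]
With $\alpha_z=2^{O(z)}$, this ratio is $2^{O(z)}k^{z-1}\log(k+1)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:repair} gives fairness and the running time for every sampled hierarchy, and $|F|\le k$. Let $\gamma$ be the assignment of Lemma~\ref{lem:gamma}. By the triangle inequality and~\eqref{eq:pm}, then Lemma~\ref{lem:embed}, and then Proposition~\ref{prop:repair},
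\begin{align*}
\cost_z(\phi)
&\le2^{z-1}\cost_z(\sigma)+2^{z-1}\sum_pd(\sigma(p),\phi(p))^z\\
&\le2^{z-1}\alpha_z\OPT+2^{z-1}k^{z-1}R(\phi)\\
&\le2^{z-1}\alpha_z\OPT+2^{z}k^{z-1}R(\gamma).
\end{align*}
Neither $\sigma$ nor $\gamma$ depends on the hierarchy, so Lemmas~\ref{lem:embed} and~\ref{lem:gamma} give
\[
\E\,R(\gamma)\le C\log(k+1)\sum_pd(\sigma(p),\gamma(p))^z\le2^{2z-1}C(\alpha_z+1)\log(k+1)\cdot\OPT .
\]
Substituting this into the previous bound completes the proof.
\end{proof}

Taking $z=1$ and $z=2$ gives the two main cases.

\begin{corollary}[$k$-median and $k$-means]\label{cor:main}
For every real $t\ge1$, the algorithm is always exactly fair and has expected approximation ratio $O(\log k)$ for $k$-median and $O(k\log k)$ for $k$-means.
\end{corollary}

By Markov's inequality, the best of $r$ independent runs is within twice the bound of Theorem~\ref{thm:main} with probability at least $1-2^{-r}$.

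\subsubsection*{Generative AI Disclosure}
This paper, including its proofs, was written by an AI model.

\end{document}
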